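# Creation of kink-antikink pairs by a $\mathcal{PT}$-symmetric defect in the $\phi^6$ model: exact instability threshold and arbitrarily many pairs from small phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creation of kink-antikink pairs from phonons by a localized gain-loss defect in the $\phi^6$ model has been observed numerically. Here it is studied analytically for the full field equation. For a defect of amplitude $\epsilon$ and inverse width $\beta$, a vacuum with phonon mass $m$ loses linear stability exactly at $\epsilon_c=3\beta^2/\sqrt{16m^2+2\beta^2}$. For every $\beta$, every $N$ and all large $\epsilon$, we construct initial data of norm at most $e^{-\epsilon/(13\beta)}$ whose final state consists of exactly $N$ permanent pairs and no radiation. A fixed strong and narrow defect is shown to turn arbitrarily small phonons into a prescribed long-lived train of kinks. Finally, for a strong defect a generic solution never settles into kinks and decaying radiation.

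## 1 Introduction

A system with balanced gain and loss can have a real spectrum although it is not conservative [1]. In many such $\mathcal{PT}$-symmetric systems the balance fails above a critical gain, as has been observed in optics [2].

Klein-Gordon models with a localized $\mathcal{PT}$-symmetric damping term were treated by a collective variable method in [3]. The spectrum of their static kinks was analyzed for weak defects in [4], and the scattering of sine-Gordon and $\phi^4$ kinks was studied in [5, 6]. For linear waves, a sufficiently large sign-changing damping is known to cause instability [7].

Pair creation from radiation has been studied numerically in conservative models [8–10]. There the incoming waves must carry at least the rest energy of the pairs. A defect with gain removes this restriction. Saadatmand and Moradi Marjaneh [11] found in simulations that the phonons left by a $\phi^6$ kink at the defect can grow into several pairs, and that the number of pairs increases with the defect amplitude. Their runs last a finite time and give no formula for the onset. We know of no later proof of the effect.

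In the following we obtain four results for the same equation.

* Theorem 1 gives the onset of phonon growth in closed form, for all defect parameters.
* Theorem 2 shows that this instability can produce any prescribed train of kinks from arbitrarily small phonons.
* Theorem 3 produces any prescribed number of pairs that survive for all time, from exponentially small data and for any defect width.
* Theorem 4 describes generic data, including those with an incoming kink.

The paper is organized as follows. Section 2 introduces the model, and section 3 solves the linear problem. Phonons are considered in section 4, pair creation in section 5, and generic solutions in section 6. Section 7 gives conclusions and open questions.

## 2 The model

The equation of motion is
$$
\phi_{tt}-\phi_{xx}+U'(\phi)=\gamma(x)\phi_t,\qquad U=\tfrac12\phi^2(1-\phi^2)^2,\qquad \gamma=\epsilon\tanh(\beta x)\,\mathrm{sech}(\beta x), \tag{2.1}
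$$
with $\epsilon,\beta>0$. The gain side is $x>0$, and $|\gamma|\le\epsilon/2$. We put $\eta=\epsilon/\beta$. The phonon mass $m=\sqrt{U''(\bar\phi)}$ is $1$ in the vacuum $\bar\phi=0$ and $2$ in the vacua $\bar\phi=\pm1$.

The static kinks and antikinks $\pm\sqrt{(1\pm\tanh x)/2}$ have mass $1/4$. They approach their limits at least as fast as $e^{-|x|}$. A *chain* is a sequence of vacua $c_0,\dots,c_n$ with $|c_j-c_{j-1}|=1$. We denote by $K_j$ the static solution going from $c_{j-1}$ to $c_j$. If $c_0=c_n$, then $n=2N$ and the chain describes $N$ kink-antikink pairs.

The energy $E=\int\big(\tfrac12\phi_t^2+\tfrac12\phi_x^2+U\big)dx$ obeys $\dot E=\int\gamma\phi_t^2dx$, so $|\dot E|\le\epsilon E$. It also controls $\sup|\phi|$. Hence finite-energy solutions are global in both time directions, and the flow is a homeomorphism of each topological sector in the $H^1\times L^2$ topology. We write
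$$
\|w(t)\|_E=\|(w,w_t)(t)\|_{H^1\times L^2}.
$$
Energy identities are derived for smooth solutions and extend by approximation.

## 3 Jost function method

Small waves $w=\phi-\bar\phi$ satisfy
$$
w_{tt}-w_{xx}+m^2w=\gamma w_t. \tag{3.1}
$$
We shall also need the case $m=0$. A mode $e^{\lambda t}u(x)$ solves
$$
\mathcal L(\lambda)u:=-u''+(\lambda^2+m^2-\lambda\gamma)u=0 .
$$
For $\mathrm{Re}\,\lambda>0$ let $\kappa=\sqrt{\lambda^2+m^2}$ with $\mathrm{Re}\,\kappa>0$. With $y=\beta x$, $k=\kappa/\beta$ and $S=\epsilon\lambda/\beta^2$, the equation becomes
$$
-u_{yy}+k^2u-S\tanh y\,\mathrm{sech}\,y\;u=0 .
$$
For the moment regard $k$ and $S$ as independent. Let $u_\pm\sim e^{\mp ky}$ as $y\to\pm\infty$ be the Jost solutions, and write their Wronskian as $2kD(k,S)$. A decaying solution exists exactly when $D=0$.

The transmission amplitude of the Scarf II potential
$$
\big(B^2-A(A+1)\big)\mathrm{sech}^2y+B(2A+1)\tanh y\,\mathrm{sech}\,y
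$$
was found in [12]. We use the corrected form in [13, Eq. (102)]. Its reciprocal at wave number $ik$ is
$$
D=\frac{\Gamma(k)\Gamma(k+1)\Gamma(k+\frac12)^2}{\Gamma(k-A)\Gamma(k+A+1)\Gamma(k+\frac12+iB)\Gamma(k+\frac12-iB)} .
$$
Both sides are entire in $A$ and $B$. We may therefore choose complex values with $B^2=A(A+1)$ and $B(2A+1)=-S$. Then
$$
\big(\xi^2-(A+\tfrac12)^2\big)(\xi^2+B^2)=\xi^4-\tfrac14\xi^2-\tfrac14S^2,
$$
and Euler's product for the gamma function gives
$$
D(k,S)=\prod_{l=0}^\infty\left(1-\frac{S^2}{\xi_l^2(4\xi_l^2-1)}\right),\qquad \xi_l=k+l+\tfrac12 . \tag{3.2}
$$
The unstable modes are the zeros of $W(\lambda)=2\kappa D(\kappa/\beta,\epsilon\lambda/\beta^2)$ in $\mathrm{Re}\,\lambda>0$. Define
$$
\epsilon_l=\frac{\big(4(2l+1)^2-1\big)\beta^2}{\sqrt{16m^2+\big(4(2l+1)^2-2\big)\beta^2}},\qquad 
\epsilon_c:=\epsilon_0=\frac{3\beta^2}{\sqrt{16m^2+2\beta^2}} . \tag{3.3}
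$$
The sequence $\epsilon_l$ increases to infinity.

**Lemma 1.** *For $m>0$, the function $W$ has exactly $2\,\#\{l:\epsilon_l<\epsilon\}$ zeros in $\mathrm{Re}\,\lambda>0$, counted with multiplicity. If $\epsilon<\epsilon_c$, then $|W|\ge c(1+|\lambda|)$ there. For $m=0$, there is a zero in $\mathrm{Re}\,\lambda>0$ whenever $\eta>3/\sqrt2$.*

*Proof.* Put $\mu=m/\beta$. Since $S^2=\eta^2(k^2-\mu^2)$,
$$
W=2\beta k\prod_{l\ge0}\frac{P_l(k)}{4(k+l)(k+l+1)\xi_l^2},\qquad P_l(k)=\xi_l^2(4\xi_l^2-1)-\eta^2(k^2-\mu^2).
$$
The prefactor cancels the pole at $k=0$, so $W$ is continuous on $\mathrm{Re}\,k\ge0$. Also $D\to1$ as $|k|\to\infty$ in this half-plane, because $\sum_l|k|^2/(|k|^2+l^2)^2\to0$.

Let $m>0$. The map $\lambda\mapsto k$ takes $\mathrm{Re}\,\lambda>0$ conformally onto $\{\mathrm{Re}\,k>0\}\setminus(0,\mu]$, and $P_l>0$ on $[0,\mu]$. It remains to count the roots of each quartic $P_l$ in $\mathrm{Re}\,k>0$.

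Suppose that $k=iq\ne0$ is a root, and put $\nu=l+\frac12$. The imaginary part of $P_l$ is $2\nu q\,[8(\nu^2-q^2)-1]$, so $q^2=\nu^2-\frac18$. The real part then gives
$$
(4\nu^2-\tfrac14)^2=\eta^2(\mu^2+\nu^2-\tfrac18),
$$
which is $\epsilon=\epsilon_l$. Thus, for fixed $\beta$, the root count can change only at this value.

For small $\eta$ the roots are near $-l$, $-l-\frac12$ (twice) and $-l-1$. For $l=0$ the root near zero is $-\eta^2\mu^2+O(\eta^4)$. Hence all roots have negative real parts for $\epsilon<\epsilon_l$. As $\eta\to\infty$, two roots tend to $\pm\mu$ and the other two behave as $\pm\eta/2$. Hence exactly two have positive real parts for $\epsilon>\epsilon_l$. The lower bound on $W$ follows from continuity and $D\to1$.

For $m=0$ we have $P_0=k\,[4k^3+8k^2+(5-\eta^2)k+1]$. By the Routh-Hurwitz criterion, the cubic has roots in the right half-plane when $8(5-\eta^2)<4$. ∎

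At each threshold, the Schrödinger operator with the frequency frozen has one of the Scarf II spectral singularities described in [14, 15]. In (3.1) the strength of the potential depends on the eigenvalue, which is why the root count above is needed.

We also need bounds on the Green function $G=u_+(x_>)u_-(x_<)/W$ of $\mathcal L(\lambda)$. Writing $u_+=e^{-\kappa x}M(x)$, we have
$$
M(x)=1-\lambda\int_x^\infty\frac{1-e^{-2\kappa(x'-x)}}{2\kappa}\,\gamma(x')M(x')\,dx' . \tag{3.4}
$$
The kernel is bounded by $|\lambda|\min(x'-x,|\kappa|^{-1})|\gamma(x')|$. If $|\lambda|\ge2m$, then $|\lambda/\kappa|\le2$, and iteration gives $|M|\le\exp(2\|\gamma\|_{L^1})$. For $|\lambda|\le2m$, the standard iteration of [16] gives $|M|\le C(1+|x|)$. The same applies to $u_-$. Thus, uniformly in $\mathrm{Re}\,\lambda>0$,
$$
|G|\le\frac{C(1+|x|)(1+|x'|)}{|W|}\quad(m>0),\qquad |G|\le\frac{Ce^{-\mathrm{Re}\,\lambda\,|x-x'|}}{|W|}\quad(m=0). \tag{3.5}
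$$

## 4 Phonon interaction with defect

Let $p=3$ for $\bar\phi=0$ and $p=2$ for $\bar\phi=\pm1$. Then $U'(\bar\phi+w)-m^2w=O(|w|^p)$.

**Theorem 1.** *Let $\epsilon_c$ be given by (3.3).*

*(a) If $\epsilon<\epsilon_c$, every solution of (3.1) satisfies $\|w(t)\|_E\le C\|w(0)\|_E$ for all $t\ge0$. For the nonlinear equation (2.1), a perturbation of the vacuum of small norm $\delta$ remains $O(\delta)$ for $0\le t\le c\,\delta^{1-p}$.*

*(b) If $\epsilon>\epsilon_c$, the vacuum is nonlinearly unstable. Let $\sigma_*>0$ be the largest real part of a zero of $W$. For every small $\delta$, some perturbation of norm $\delta$ reaches a fixed size by the time $\sigma_*^{-1}\ln(1/\delta)+C$.*

*Proof.* Take $\sigma=0$ in case (a) and $\sigma_*<\sigma<2\sigma_*$ in case (b). We first show that the linear flow has norm at most $Ce^{\sigma t}$, by a smoothing argument of Kato's type [17].

In both cases $|W|\ge c(1+|\lambda|)$ on $\mathrm{Re}\,\lambda>\sigma$. By (3.5), the operator $\lambda|\gamma|^{1/2}G(\lambda)|\gamma|^{1/2}$ is analytic there, with bounded Hilbert-Schmidt norm.

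Let $w^0$ solve (3.1) with $\gamma$ replaced by $-|\gamma|$, and with the same data as $w$. Its energy identity gives
$$
\int_0^\infty\!\!\int|\gamma|(w^0_t)^2\,dx\,dt\le C\|w(0)\|_E^2.
$$
The difference $z=w-w^0$ solves (3.1) with zero data and source $(\gamma+|\gamma|)w^0_t$. For large $\mathrm{Re}\,\lambda$ the Laplace transforms therefore satisfy
$$
|\gamma|^{1/2}\widehat{z_t}=\lambda|\gamma|^{1/2}G(\lambda)(\gamma+|\gamma|)\widehat{w_t^0}.
$$
The right side belongs to the Hardy space of the half-plane $\mathrm{Re}\,\lambda>\sigma$. The Paley-Wiener theorem now gives
$$
\int_0^\infty e^{-2\sigma t}\int|\gamma|w_t^2\,dx\,dt\le C\|w(0)\|_E^2 .
$$
Inserting this in the energy identity for (3.1) proves the linear bound.

In case (a), Duhamel's formula gives $\|w(t)\|_E\le C\delta+C\int_0^t\|w\|_E^p\,ds$ while $w$ is small. The assertion follows by continuity.

In case (b) we use the argument of [18]. Take the data of $w_{\rm lin}=\delta\,\mathrm{Re}(e^{\lambda t}u)$, where $u$ is a normalized mode with $\mathrm{Re}\,\lambda=\sigma_*$. The norm of $w_{\rm lin}$ is comparable to $\delta e^{\sigma_*t}$. Since $\sigma<2\sigma_*$, Duhamel's formula and continuity give
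$$
\|w-w_{\rm lin}\|_E\le C(\delta e^{\sigma_*t})^2
$$
until $\delta e^{\sigma_*t}$ reaches a small fixed constant. This proves (b). ∎

The threshold depends on the vacuum at the defect, and a passing kink changes this vacuum. Coming from the gain side, $\phi_{(0,1)}$ leaves the vacuum $1$ at the defect, whereas $\phi_{(1,0)}$ leaves the more stable vacuum $0$. The table compares (3.3) with the simulations reported in [11].

| Figure in [11] | $\beta$ | $\epsilon$ | Vacuum left at the defect | $\epsilon_c$ | Reported outcome |
|---|---|---|---|---|---|
| 3–5 | 2 | 1.2 | $0$ or $1$ | 2.449 or 1.414 | no pairs |
| 8(b,c) | 0.75 | 0.5 | $1$ | 0.209 | pairs |
| 9(b) | 0.75 | varied | $0$ | 0.408 | pairs for $\epsilon>0.5$ |
| 10(c,e) | 1 | 0.55 | $\pm1$ | 0.369 | new pairs |
| 10(d,f) | 1 | 0.55 | $0$ | 0.707 | no new pairs |

In these runs pairs appear only above the threshold. The converse need not hold in a finite run: Figs. 8(a) and 10(b) of [11] are above the threshold and show only phonons.

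## 5 Kink-antikink creation by defect

### 5.1 Trains of kinks from arbitrarily small phonons

For a chain ending at $c_n=\bar\phi$, define the train with spacing $d$ by
$$
K(y)=\bar\phi+\sum_{j=1}^n\big[K_j(y-jd)-c_j\big].
$$

**Theorem 2.** *Fix the chain, an accuracy $\delta\in(0,1)$ and a lifetime $\tau>0$. Choose $d$, then $\eta$, then $\beta$ sufficiently large, and set $\epsilon=\eta\beta$. For this defect, every neighborhood of $(\bar\phi,0)$ contains a nonempty open set of initial data whose solutions satisfy, for some $x_0$ and $t_0$,*
$$
\big|\phi(x,t_0+t)-K\big(\epsilon(x-x_0-Vt)\big)\big|\le\delta\qquad\text{for }0\le t\le\epsilon\tau,\ \ x\ge x_0+t, \tag{5.1}
$$
*where $V=\sqrt{1-\epsilon^{-2}}$.*

The train has Lorentz factor $\epsilon$, so $\tau$ is the proper time for which it is followed. For $d>\tau$, all $n$ kink centers remain in the region (5.1). The defect does not depend on the size of the phonons.

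*Proof.* In the variables $X=\epsilon x$ and $T=\epsilon(t-t_0)$, equation (2.1) reads
$$
\phi_{TT}-\phi_{XX}+\epsilon^{-2}U'(\phi)=\tilde\gamma\phi_T,\qquad|\tilde\gamma|\le\min\big(\tfrac12,\,2e^{-|X|/\eta}\big).
$$
Put $a=1/(10n)$ and $\|f\|_a=\|e^{aY}f\|_{L^2(0,\infty)}$.

*Step 1: an approximate train persists.* Let
$$
\rho=-K''+U'(K)=U'(K)-\sum_jU'\big(K_j(\cdot-jd)\big).
$$
If $jd$ is the center nearest to $y$, then $|\rho(y)|\le C\sum_{i\ne j}e^{-|y-id|}$. Hence $\|\rho\|_a\le Ce^{-2d/5}$.

Set $\Phi=K(X-X_0-VT)$, $z=\phi-\Phi$ and $z_\pm=z_T\pm z_X$. Then $z_{TT}-z_{XX}=f$, where
$$
f=-\epsilon^{-2}\big[U'(\Phi+z)-U'(\Phi)+\rho\big]+\tilde\gamma(z_T+\Phi_T).
$$
In the coordinates $(Y,T)$ with $Y=X-X_0-T\ge0$, this becomes
$$
\partial_Tz=z_+,\qquad\partial_Tz_-=f,\qquad\partial_Tz_+-2\partial_Yz_+=f .
$$
Integration by parts in the last equation gives $\frac{d}{dT}\|z_+\|_a\le-2a\|z_+\|_a+\|f\|_a$, since the boundary term is nonpositive. Consequently
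$$
Z=\|z\|_a+\|z_-\|_a+\frac1{2a}\|z_+\|_a
$$
satisfies $\dot Z\le(1+\frac1{2a})\|f\|_a$. It also controls $\sup_{Y\ge0}|z|$.

The functions $\rho$ and $K'$ are evaluated at $Y+(1-V)T$, and this shift does not increase their weighted norms. Thus, while $|z|\le1$,
$$
\dot Z\le C\epsilon^{-2}\big(Z+\|\rho\|_a\big)+Ce^{-(X_0+T)/\eta}\big(Z+\|K'\|_a\big).
$$
If $\eta e^{-X_0/\eta}\le1$, Gronwall's inequality yields
$$
\sup_{Y\ge0}|z|\le C_1\big(Z(0)+e^{-2d/5}+\eta e^{-X_0/\eta}\|K'\|_a\big),\qquad0\le T\le\epsilon^2\tau, \tag{5.2}
$$
where $C_1$ depends only on $n$ and $\tau$. Fix $d$ with $C_1e^{-2d/5}<\delta/8$. It remains to make $Z(0)$ small, with $X_0$ large.

*Step 2: the real growth rates become dense.* Put $\lambda=\epsilon s$ and $r=\sqrt{s^2+m^2/\epsilon^2}$, with $s\in I=[2/5,9/20]$. Then $k=\eta r$ and $S=\eta^2s$. The positive root of $\xi^2(4\xi^2-1)=S^2$ is $\xi(S)=\sqrt{S/2}+O(S^{-1/2})$. By (3.2), $s$ is a growth rate when
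$$
\xi(\eta^2s)-\eta r-\tfrac12=\eta\big(\sqrt{s/2}-s\big)-\tfrac12+O(\eta^{-1})
$$
is a nonnegative integer. The error is uniform for $s\in I$ and $\beta\ge1$.

On $I$, the function $\sqrt{s/2}-s$ is positive and has a strictly negative derivative. By the intermediate value theorem, for large $\eta$ every subinterval of length $C/\eta$ contains a growth rate.

By (3.4) and its analogue for $u_-$, the corresponding modes $u=e^{-rX}M(X)$ obey
$$
|u|+|u'|\le C_\eta e^{-r|X|}\quad(X\in\mathbb R),\qquad|M-1|+|M'|\le C_\eta e^{-X/\eta}\quad(X\ge0), \tag{5.3}
$$
uniformly in $\beta\ge1$.

*Step 3: these modes can form the train.* The functions $e^{-sY}$, $s\in I$, span a dense subspace for the norm $\|\cdot\|_a$. Indeed, orthogonality to all of them makes a Laplace transform vanish on an interval, and hence identically. Hardy's inequality $\|f\|_a\le a^{-1}\|f'\|_a$ then gives density for the norm $\|f\|_a+\|f'\|_a$.

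Approximate $K-\bar\phi$ in this norm, as accurately as desired, by a finite real sum $\sum b_ie^{-s_iY}$. For large $\eta$, Step 2 lets us replace each $s_i$ by a nearby growth rate while keeping the coefficients $b_i$. Define
$$
w_{\rm lin}(X,T)=\sum_ib_ie^{r_iX_0}e^{s_iT}u_i(X).
$$
Fix $\eta$, take $X_0$ large, and then take $\beta$ large. By (5.3), $r_i-s_i\to0$ and $V\to1$, the value of $Z(0)$ for $\bar\phi+w_{\rm lin}$ is as small as desired. So is the last term in (5.2).

*Step 4: the nonlinearity is negligible during growth.* Use the norm
$$
\|w\|_*^2=\int_{\mathbb R} e^{2a|X|}\big(w_T^2+w_X^2+w^2/100\big)dX.
$$
For $\epsilon\ge10m$, the energy identity bounds the growth rate of the linear flow in this norm by $\frac12+\frac1{20}+a\le0.65$. For $T\le0$ we have $\|w_{\rm lin}\|_*\le C_2e^{0.4T}$, with $C_2$ independent of $\beta$. On bounded sets, the nonlinear term has weighted $L^2$ norm at most $C\epsilon^{-2}\|w\|_*^2$.

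Start the nonlinear solution at $T=-T_0$ with the data of $w_{\rm lin}$. Since $0.8>0.65$, Duhamel's formula and continuity give, for large $\beta$,
$$
\|w-w_{\rm lin}\|_*\le C_3\epsilon^{-2}e^{0.8T},\qquad-T_0\le T\le0,
$$
with $C_3$ independent of $\beta$ and $T_0$.

Fix $\beta$ so large that the right side of (5.2) is below $\delta/2$. This gives (5.1) with $x_0=X_0/\epsilon$ and $t_0=T_0/\epsilon$. The initial perturbation tends to zero as $T_0\to\infty$. Continuous dependence on the data gives an open set on which (5.1) holds. ∎

By finite propagation speed, (5.1) is unaffected by the initial data far to the left. The theorem therefore also applies when a kink has already crossed the defect from the gain side and moved far away.

### 5.2 Permanent pairs

A *multi-kink* for a chain is a superposition
$$
\mathcal K(x,t)=c_n+\sum_{j=1}^n\left[K_j\left(\frac{x-x_j-V_jt}{\sqrt{1-V_j^2}}\right)-c_j\right],\qquad-1<V_1<\dots<V_n<1 .
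$$
We use the following result of Chen and Jendrej [19, Theorems 1.3 and 1.4]. For every such $\mathcal K$, equation (2.1) with $\gamma=0$ has a solution $\Phi$ for which $\|\Phi-\mathcal K\|_E$ decays exponentially as $t\to+\infty$. The family of these solutions is invariant under translations and Lorentz boosts.

**Theorem 3.** *Fix $\beta>0$ and a chain with $c_0=c_{2N}=\bar\phi$. For all sufficiently large $\epsilon$, there are a solution $\phi$ of (2.1) and a multi-kink $\mathcal K$ for this chain such that*
$$
\|\phi(0)-\bar\phi\|_E\le e^{-\epsilon/(13\beta)},\qquad\lim_{t\to+\infty}\|\phi(t)-\mathcal K(t)\|_E=0 .
$$

Thus the initial amplitude and energy are exponentially small, while the final state contains exactly $N$ pairs.

*Proof.* We multiply a very fast multi-kink by the amplification factor of the defect. We then correct it by solving backward in time, as in multi-soliton constructions [20]. Constants may depend on $\beta$ and the chain, but not on $\epsilon$.

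*Step 1: a fast multi-kink.* In auxiliary coordinates $(y,s)$, fix a Chen-Jendrej solution $\Phi$ with velocities in $(-\frac12,\frac12)$. It is global and bounded. For some $\theta>0$ and all large times $s$, its energy in $|y|\ge3s/4$ is at most $Ce^{-\theta s}$.

Define the laboratory coordinates by
$$
s-y=\Lambda(t-x),\qquad s+y=\frac{t+x}{\Lambda}+v_0,\qquad\Lambda=e^{\eta/4},\quad v_0=\frac4\theta\ln\Lambda .
$$
Put $F=\Phi-\bar\phi$ and $\ell(t)=14t/\Lambda^2+7v_0/\Lambda$. Let $E_t(J)$ be the laboratory energy of $\Phi$ in the set $J$ at time $t\ge0$. We claim that
$$
E_t(\mathbb R)\le C\Lambda,\qquad\|F_t+F_x\|_{L^2}^2\le C/\Lambda, \tag{5.4}
$$
$$
E_t(x\ge t)\le C/\Lambda,\qquad E_t(x\le t-\ell)\le C\Lambda^{-1}e^{-\theta\Lambda\ell/4}\quad\text{for }\ell\ge\ell(t). \tag{5.5}
$$

Since $U\ge0$, the conserved energy current associated with a constant future causal vector has nonnegative flux through spacelike and null curves. The vectors $\Lambda\partial_s-\partial_t$ and $2\Lambda^{-1}\partial_s-(\partial_t+\partial_x)$ are future causal. The density associated with $\partial_t+\partial_x$ is $\frac12(F_t+F_x)^2+U(\Phi)$. This gives (5.4).

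In the same way, the laboratory energy on a half-line is at most $\Lambda$ times the auxiliary energy on the half-line $s=\mathrm{const}$ with the same endpoint. At the endpoint $x=t$ we have $y=s\ge v_0/2$. At $x=t-\ell$ with $\ell\ge\ell(t)$ we have $y\le-3s/4$ and $s\ge\Lambda\ell/4+v_0/2$. Since $e^{-\theta v_0/2}=\Lambda^{-2}$, (5.5) follows.

On these two half-lines the small energy keeps $\Phi$ near $\bar\phi$, so it also bounds $\int F^2dx$. On the remaining interval, of length $\ell(t)$, the function $F$ is bounded. For large $\epsilon$ we have $(\epsilon+\beta)\ell(t)\le1+\beta t/4$ and $\theta\Lambda\ge16(\epsilon+\beta)$. Hence
$$
\big\|e^{(\epsilon+\beta)(t-x)_+}\big(|F|+|F_t+F_x|\big)\big\|_{L^2}\le C\Lambda^{-1/3}e^{\beta t/2}, \tag{5.6}
$$
where $x_+=\max(x,0)$.

*Step 2: an approximate solution.* Let
$$
g(x)=\exp\big(-\tfrac\eta2\,\mathrm{sech}\,\beta x\big),\qquad\phi_a=\bar\phi+gF .
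$$
Since $2g'=\gamma g$, the residual of $\phi_a$ in (2.1) is
$$
\mathcal R=U'(\bar\phi+gF)-gU'(\bar\phi+F)-\gamma g(F_t+F_x)-g''F .
$$
The first two terms together are at most $C(1-g)|F|$. Therefore
$$
|\mathcal R|\le C\epsilon^2e^{-\beta|x|}\big(|F|+|F_t+F_x|\big).
$$
Introduce the weight $\omega=\exp\big(\epsilon(t-x_+)_+\big)$. Using $e^{-\beta|x|}\le e^{-\beta t}e^{\beta(t-x)_+}$ and (5.6), we obtain
$$
\|\omega\mathcal R\|_{L^2}\le C\epsilon^2\Lambda^{-1/3}e^{-\beta t/2}. \tag{5.7}
$$

*Step 3: the correction.* The field $\phi=\phi_a+z$ solves (2.1) when
$$
z_{tt}-z_{xx}+m^2z=\gamma z_t-\mathcal R-h,\qquad h=U'(\phi_a+z)-U'(\phi_a)-m^2z .
$$
Let $e=z_t^2+z_x^2+m^2z^2$ and $\mathcal N^2=\int\omega^2e\,dx$. Then $\sup|z|\le\mathcal N$, and
$$
\frac{d\mathcal N^2}{dt}=\int\Big[(\omega^2)_te-2(\omega^2)_xz_tz_x+2\omega^2\gamma z_t^2\Big]dx-2\int\omega^2z_t(\mathcal R+h)\,dx .
$$
Assume $\mathcal N\le1/\epsilon$ and consider three regions.

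* For $x<0$, we have $\omega_x=0$, $\omega_t=\epsilon\omega$ and $2\gamma\ge-\epsilon$. The bracket is at least $2\epsilon\omega^2z^2$.
* For $0<x<t$, we have $\omega_t=-\omega_x=\epsilon\omega$ and $\gamma\ge0$. The bracket is at least $2\epsilon\omega^2[(z_t+z_x)^2+z^2]$.
* For $x>t$, the bracket is nonnegative. By (5.5), $|h|\le C(|F|+|z|)|z|\le C|z|/\epsilon$.

In the first two regions $|h|\le C|z|$, so $2|z_th|\le2\epsilon z^2+Cz_t^2/\epsilon$. Altogether, for large $\epsilon$,
$$
-\dot{\mathcal N}\le\frac C\epsilon\,\mathcal N+\|\omega\mathcal R\|_{L^2}\le\frac\beta4\,\mathcal N+\|\omega\mathcal R\|_{L^2}. \tag{5.8}
$$

Let $z^T$ be the solution with zero data at $t=T$. Integrating (5.8) backward and using (5.7) gives
$$
\mathcal N(t)\le C\epsilon^2\Lambda^{-1/3}e^{-\beta t/2},\qquad0\le t\le T, \tag{5.9}
$$
uniformly in $T$. The right side is below $1/(2\epsilon)$, so the assumption $\mathcal N\le1/\epsilon$ holds by continuity.

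For $T'>T$, the difference $z^{T'}-z^T$ satisfies (5.8) on $[0,T]$ without the residual. Its norm there is $O(e^{\beta T/4}e^{-\beta T/2})$. Hence $z^T$ converges as $T\to\infty$ to a solution $z$ satisfying (5.9) for all $t\ge0$.

*Step 4: the initial and final states.* On $[-\ell(0),0]$ we have $g\le e^{-\eta/4}$. Using (5.4) on this interval, (5.5) outside it, and then (5.6) and (5.9), we find
$$
\|\phi(0)-\bar\phi\|_E\le C\big(e^{-\eta/4}\Lambda^{1/2}+\epsilon^2\Lambda^{-1/3}\big)=C\big(e^{-\eta/8}+\epsilon^2e^{-\eta/12}\big)\le e^{-\eta/13}
$$
for large $\epsilon$.

Finally, $\phi-\Phi=(g-1)F+z$ tends to zero in $\|\cdot\|_E$. Indeed, $F$ tends to zero on $x\le t/2$ by (5.5). On $x\ge t/2$ the factors $1-g$ and $g'$ are exponentially small, while $\|F\|_E=O(\sqrt t)$. By the Lorentz invariance quoted above, $\Phi$ converges to a multi-kink in the laboratory frame. ∎

## 6 Kink interaction with a strong defect

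The data in Theorem 3 are specially prepared. We now consider generic data in any topological sector, for instance that of one incoming kink. For $R>1$ put
$$
L=\max_{|\phi|\le R}|U''(\phi)|=15R^4-12R^2+1 .
$$

**Theorem 4.** *Assume one of the following:*

*(i) $\epsilon\ge17\beta$ and $\epsilon\beta\ge30L$;*

*(ii) $\eta>3/\sqrt2$, and $\beta$ is sufficiently large in terms of $\eta$ and $R$.*

*Then in each topological sector, the data for which $\sup_x|\phi(x,t)|>R$ at some time $t\ge0$ form an open dense set. For a dense $G_\delta$ set of data this happens at arbitrarily late times.*

In the sector of the vacuum $0$, such a field passes through a neighboring vacuum and returns, so it contains a kink-antikink pair in the topological sense. Moreover, separated kinks plus radiation of vanishing amplitude satisfy $\limsup_{t\to\infty}\sup_x|\phi|\le1$. A generic solution therefore has no final state of this form. The constant in (ii) is the limit of $\epsilon_c/\beta$ as $\beta\to\infty$.

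*Proof.* We use a spectral gap argument of the kind familiar from inertial manifolds [21]. Take $m=0$ in $\mathcal L$. We first find an unstable mode $(\lambda_0,u_0)$, a number $0<\sigma<\mathrm{Re}\,\lambda_0$ and a constant $Q<1/L$ such that
$$
\|u\|\le Q\,\|\mathcal L(\sigma+i\Omega)u\|\qquad\text{for all }u\in H^2,\ \Omega\in\mathbb R. \tag{6.1}
$$
All norms in this proof are $L^2$ norms.

In case (ii), Lemma 1 supplies the mode. Choose $\sigma/\beta$, depending only on $\eta$, so that the line $\mathrm{Re}\,\lambda=\sigma$ contains no zero of $W$. By (3.5), Young's inequality and scaling, (6.1) holds with $Q=C(\eta)/\beta^2$.

In case (i), choose $k\ge6$ with
$$
\eta k=(k+1)\sqrt{4(k+1)^2-1}.
$$
This is possible because the right side divided by $k$ is below $17$ at $k=6$ and tends to infinity. Put $\sigma=\beta k$. Since $\eta<2(k+1)^2/k<3k$, we have $\sigma>\epsilon/3$, and hence
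$$
\sigma/2\le2\sigma-\gamma\le7\sigma/2 .
$$
The self-adjoint operator $H=\mathcal L(\sigma)$ has essential spectrum $[\sigma^2,\infty)$. By (3.2) with $S=\eta k$, its eigenvalues are $\beta^2[k^2-(k+\frac12-l)^2]$ for integers $0\le l<k+\frac12$. Its spectrum is therefore at distance $\Delta=\beta^2(k-\frac14)$ from zero, and its lowest eigenvalue is negative. Since $\mathcal L(\lambda)>0$ for real $\lambda>\epsilon/2$, the lowest eigenvalue passes through zero at some $\lambda_0>\sigma$. This gives the mode.

Let $f=\mathcal L(\sigma+i\Omega)u=[H-\Omega^2+i\Omega(2\sigma-\gamma)]u$. The imaginary part of $\langle f,u\rangle$ gives $\sigma|\Omega|\,\|u\|\le2\|f\|$. If $|\Omega|\ge\sigma/2$, then $\|u\|\le4\|f\|/\sigma^2\le4\|f\|/\Delta$. If $|\Omega|\le\sigma/2$, then
$$
\Delta\|u\|\le\|Hu\|\le\|f\|+4\sigma|\Omega|\,\|u\|\le9\|f\| .
$$
Since $\Delta>\frac{23}{72}\epsilon\beta$, (6.1) holds with $Q=9/\Delta<30/(\epsilon\beta)\le1/L$.

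Now suppose that two solutions are bounded by $R$ for all $t\ge0$, and that their data differ by $b\,\mathrm{Re}(u_0,\lambda_0u_0)$ with real $b\neq0$. We take $u_0$ real if $\lambda_0$ is real. Extend their difference $z$ to $t<0$ by $b\,\mathrm{Re}(e^{\lambda_0t}u_0)$. On the whole plane,
$$
z_{tt}-z_{xx}-\gamma z_t=-q(x,t)z,\qquad|q|\le L,
$$
with $q=0$ for $t<0$.

For $t\ge0$ we have $|z|\le2R$. The data of $z$ decay exponentially, so the local energy inequality bounds its $L^2$ norm on $|x|\ge vt$ uniformly in time, for some large $v$. Thus $\|z(t)\|^2\le C(1+t)$. Since also $\sigma<\mathrm{Re}\,\lambda_0$, the function $\zeta=e^{-\sigma t}z$ belongs to $L^2(\mathbb R^2)$. The Fourier transform in $t$ and (6.1) give $\|\zeta\|\le QL\|\zeta\|$. Hence $z=0$, a contradiction.

The set of data whose solutions stay bounded by $R$ is closed. We have shown that it meets each line in the direction $\mathrm{Re}(u_0,\lambda_0u_0)$ at most once, so it is nowhere dense. The data whose solutions are eventually bounded by $R$ form the union of its preimages under the flow at integer times. Baire's theorem completes the proof. ∎

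## 7 Conclusions

We have studied the growth of phonons and the creation of kinks by a $\mathcal{PT}$-symmetric defect in the $\phi^6$ model, without a collective variable reduction.

The onset of growth is given exactly by (3.3). It is lower in the vacua $\pm1$ than in the vacuum $0$, which is consistent with the difference in pair production between kinks and antikinks reported in [11].

For strong defects, pair creation from small waves is now proved, with no upper limit on the number of pairs. At any defect width, exponentially small data can produce any prescribed number of permanent pairs. For a strong and narrow defect, the unstable modes can build a prescribed long-lived train from arbitrarily small data. Generic solutions at a strong defect never settle into kinks and decaying radiation.

Several questions remain open. Theorems 2–4 require strong or narrow defects, so at the moderate parameters simulated in [11] we prove the instability but not its development into pairs. Below the threshold, nonlinear stability is obtained only for long finite times. The velocity shifts reported in [11] have not been treated. It would also be interesting to know whether one fixed defect can emit infinitely many permanent pairs.
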